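# Unbounded interaction-assisted propagation of a Coulomb-correlated electron-hole pair in a weakly disordered chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron and a hole with Coulomb interaction are studied on a chain with weak disorder. We prove that the interaction can remove the interference responsible for localization and restore classical Boltzmann transport. The wave packet then exceeds its noninteracting size by an arbitrarily large factor, for any masses and either sign of the interaction. This happens at every excitation energy for strong coupling, and at every nonzero coupling near the absorption edge. Local excitation is covered when the Coulomb cutoff is of the order of the localization length. For a fixed cutoff we treat pairs created far apart. An immobile hole gives no enhancement.

Whether two interacting particles (TIP) can travel much farther through a random potential than either could alone has been debated since the work of Dorokhov [1] and Shepelyansky [2]. Scaling arguments [2,3] predict a pair localization length $l_2\propto l_1^2$, where $l_1$ is the one-particle localization length. Both the exponent and the effect itself have been disputed [4,5]. For a contact interaction, large-scale computations [6,7] reach $l_2/l_1\approx15$, with much slower growth than predicted. The mathematical results point the other way: localization survives for strong disorder or weak interaction [8,9].

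Brinkmann *et al.* [10] considered an electron-hole pair created by a light pulse. On chains of 240 sites they found numerically that the Coulomb interaction increases the participation number, by an amount that depends on its sign, unless the hole is immobile. They attributed the increase to the fluctuating field of the partner, a form of dephasing [11,12]. This explanation remained qualitative, and we know of no published proof that the enhancement can be large.

Here we prove that it is unbounded, and we find the transport law that replaces localization. It is the linear Boltzmann equation. For a single particle this equation has been derived in two or more dimensions [13], but it fails in one dimension, where interference terms are as large as the classical ones [14]. We show that the Coulomb phase eliminates all of these terms. The one-particle scaling limit that we use is that of Refs. [15,16], and our treatment of the remainder follows the time slicing of Erdős and Yau [13].

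We consider the model of Ref. [10] on $\ell^2(\mathbb Z^2)$, with $\hbar=1$:

$$H=h_e+h_h+\frac{U}{|x-y|+\alpha},\qquad (h_e\phi)(x)=-J_e[\phi(x+1)+\phi(x-1)]+\lambda\xi^e_x\phi(x).\tag{1}$$

The operator $h_h$ acts likewise on the hole coordinate $y$. We take $J_e,J_h,\alpha>0$. The $\xi$'s are independent, identically distributed and bounded, with mean zero and variance one. Box disorder of width $W$ has $\lambda^2=W^2/12$. Our reference length is $l_1=8J_e^2/\lambda^2$, the largest weak-disorder localization length of the electron.

The initial state is a fixed unit vector $\psi$, displaced so that the electron starts $x_0$ sites from the hole. Each coordinate is counted from its starting site. We put

$$X=\lambda^2x,\qquad Y=\lambda^2y,\qquad \tau=\lambda^2t,$$

and let $\lambda\to0$ with $\lambda^2\alpha\to a$ and $\lambda^2x_0\to d$. The interaction becomes $\lambda^2Uu(X-Y)$, where

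$$u(R)=\frac1{|R+d|+a}.\tag{2}$$

Two cases are treated.

- **(A)** $a>0$ and $|d|\ne a$. This includes local excitation, $d=0$.
- **(B)** $\alpha$ is fixed, so that $a=0$, and $|d|>6(J_e+J_h)\tau$.

For orientation, the values $J_e=20$ meV, $W=80$ meV and $\alpha=5$ used in Ref. [10] give $l_1=6\approx\alpha$, as in case (A).

In linear response, a pulse with continuous spectral amplitude $g$ prepares the state $g(H)|0,0\rangle$. In case (A) this converges in norm to $g(H_0)|0,0\rangle$, where $H_0$ is the clean noninteracting Hamiltonian. Optical excitation is therefore included.

Let $\mu_\lambda$ be the distribution of $(X,Y)$ at time $\tau/\lambda^2$ in a given sample. We compare it with the following classical law $\nu_\tau$. Draw $(k_e,k_h)$ with density $|\hat\psi(k)|^2/(2\pi)^2$, and start both particles at the origin with velocities $\mathbf v=(2J_e\sin k_e,\,2J_h\sin k_h)$. Each particle keeps its speed $v$ and independently reverses direction at rate $1/v$. This is the telegraph process [17], whose densities obey the Boltzmann equation

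$$\partial_\tau f_\pm\pm v\,\partial_Xf_\pm=(f_\mp-f_\pm)/v.$$

**Theorem.** *In cases (A) and (B):*

*(i) As $\lambda\to0$, $\mu_\lambda$ converges weakly, in probability, to a nonrandom law $\mu_{U,\tau}$.*

*(ii) Without interaction the packet stays confined: the family $\{\mu_{0,\tau}:\tau>0\}$ is tight.*

*(iii) As $|U|\to\infty$, $\mu_{U,\tau}$ converges weakly to $\nu_\tau$.*

*(iv) $\mu_{-U,\tau}=\mu_{U,\tau}$. If instead $J_h=0$, then (i) still holds and the limit does not depend on $U$.*

For the electron density $n_x$, define the participation number at resolution $\ell$ by

$$\Lambda_\ell^{-1}=\ell^{-1}\sum_{x,x'}n_xn_{x'}\,(1-|x-x'|/\ell)_+.\tag{3}$$

For $\ell=1$ this is the quantity studied in Ref. [10]. We use $\ell=\lceil l_1\rceil$. The hole can be treated in the same way.

**Corollary.**

*(a) For every $M$ there is a $\tau$ such that, for all sufficiently large $|U|$, $\Lambda_\ell(U)>M\Lambda_\ell(0)$ at time $\tau/\lambda^2$, with probability tending to one as $\lambda\to0$.*

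*(b) Fix any $U\ne0$. Excite locally near the band edge $E_0=-2(J_e+J_h)$, with $g(E)=\exp[-((E-E_0)/\eta^2-1)^2]$. Take $\alpha=\ell=\lceil\eta^2l_1\rceil$, which is of the order of the localization length at that energy. Then (a) holds at time $\eta\tau/\lambda^2$, with small $\eta$ in place of large $|U|$.*

*(c) Fix $K$ and $\varepsilon>0$. Let $\mathcal B$ be a square of side $Kl_1$ at a fixed scaled position in the plane of pair configurations, far enough from the diagonal in case (B). Create the pair on a uniformly chosen site of $\mathcal B$, and let $\bar\Pi$ be the infinite-time average of the probability of finding it in $\mathcal B$. For all sufficiently large $|U|$ and then sufficiently small $\lambda$,*

$$\mathbb E\,|\mathcal B|^{-1}\sum_n\|1_{\mathcal B}\Psi_n\|^4\le\mathbb E\,\bar\Pi\le\varepsilon,\tag{4}$$

*where the $\Psi_n$ are orthonormal eigenfunctions of $H$.*

Thus the eigenfunctions seen from $\mathcal B$ have, on average, almost all of their weight outside it, however large $K$ is.

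We begin with the proof of (i). By density we may take $\psi$ of finite support. In case (B), expand $e^{-iHt}\psi$ in the hopping, whose norm is at most $\kappa=2(J_e+J_h)$. The terms of order $m>3\kappa t$ have total norm at most $\sum_{m>3\kappa t}(e/3)^m\to0$. The other terms never reach the region where $u$ exceeds $2/(|d|-3\kappa\tau)$, so we may truncate the potential at this value. In both cases the scaled potential now converges uniformly to a continuous function $u$ that vanishes at infinity.

The one-particle limit is a Dirac operator, which we define through its transfer matrix. Let $T(X)$ be a continuous $2\times2$ matrix function with $T^*\sigma_3T=\sigma_3$. On $L^2(\mathbb R;\mathbb C^2)$ set

$$D(T\chi)=-iv\sigma_3T\chi',\qquad \chi\in C_c^\infty.\tag{5}$$

This operator is symmetric. If $D^*Tf=\pm iTf$, then $(f^*\sigma_3f)'=\mp(2/v)|Tf|^2$. Since $f^*\sigma_3f=(Tf)^*\sigma_3Tf$ is both monotone and integrable, $f=0$. Hence $D$ is essentially self-adjoint. By (5), locally uniform convergence of $T$ implies strong convergence of the resolvents, and so of $e^{-i\tau D}$.

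From now on $T$ solves the Stratonovich equation

$$dT=-\frac iv\sigma_3\begin{pmatrix}0&dB\\ d\bar B&0\end{pmatrix}\circ T,\qquad T(0)=1,\tag{6}$$

where $B$ is a two-sided complex Brownian motion with $\mathbb E|B(X)|^2=|X|$. Formally, $D$ is $-iv\sigma_3\partial_X$ plus the off-diagonal white noise $\dot B$.

Conjugation by $G_\theta=e^{i\theta(X)\sigma_3}$ adds the scalar potential $-v\theta'$ and replaces $dB$ by $e^{2i\theta}dB$, which has the same law. Therefore

$$D-v\theta'\ \overset{\rm law}{=}\ G_\theta DG_\theta^{-1}.\tag{7}$$

This also holds, conditionally on $\theta$, when $\theta$ is an independent Brownian motion.

Now take one particle on the lattice, with $0<k<\pi$, $k\ne\pi/2$, $E=-2J\cos k$ and $v=2J\sin k$. Substitution shows that the row vector $\Phi(n)=(e^{ikn},e^{-ikn})T_\lambda(n)$ solves $h\Phi=E\Phi$ if $T_\lambda(0)=1$ and

$$T_\lambda(n)=\left[1-\frac{i\lambda\xi_n}{v}\sigma_3\begin{pmatrix}1&e^{-2ikn}\\ e^{2ikn}&1\end{pmatrix}\right]T_\lambda(n-1).$$

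The sums $\lambda\sum\xi_n$ and $\lambda\sum\xi_ne^{-2ikn}$ over $0<n\le X/\lambda^2$ converge to independent real and complex Brownian motions $B_0$ and $B$. The same holds on the negative half-line.

Consequently $T_\lambda(\lfloor X/\lambda^2\rfloor)$ converges in law, locally uniformly, to the solution $T^f$ of (6) with $dB_0$ added to both diagonal entries [15,18]. The Itô and Stratonovich forms of this equation agree because $dB_0^2=|dB|^2$. We call the associated operator $D^f$. By (7) it has the form $G_\theta DG_\theta^{-1}$, with $\theta=-B_0/v$ independent of $D$. For two wave numbers with $2k\pm2k'\notin2\pi\mathbb Z$ the convergence is joint, with a common $B_0$ and independent $B$'s [18]. By Skorokhod's theorem we may treat it as almost sure.

To compare the dynamics, let

$$(I_k\phi)(n)=\lambda^{-1}\int_{\lambda^2n}^{\lambda^2(n+1)}\big[e^{ikn}\phi_+(X)+e^{-ikn}\phi_-(X)\big]dX.$$

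Then $\|I_k\|\le\sqrt2$ and $\|I_k\phi\|\to\|\phi\|$. The lattice function $\chi_\lambda(n)=\lambda\Phi(n)\chi(\lambda^2n)$ satisfies

$$\lambda^{-2}(h-E)\chi_\lambda(n)=-J\lambda[\Phi(n+1)-\Phi(n-1)]\chi'(\lambda^2n)+O(\lambda^3)$$

on $O(\lambda^{-2})$ sites. Also $\Phi(n+1)-\Phi(n-1)=2i\sin k\,(e^{ikn},e^{-ikn})\sigma_3T_\lambda(n)+O(\lambda)$. Hence, in norm,

$$\chi_\lambda-I_kT^f\chi\to0,\qquad\lambda^{-2}(h-E)\chi_\lambda-I_kD^fT^f\chi\to0.$$

The vectors $T^f\chi$ form a core, so $I_k$ asymptotically intertwines the resolvents. By the Stone–Weierstrass theorem and density, it does the same for the propagators:

$$\|e^{-i\tau(h-E)/\lambda^2}I_k\phi-I_ke^{-i\tau D^f}\phi\|\to0\quad\text{for all }\phi\in L^2.\tag{8}$$

It also asymptotically intertwines multiplication by $e^{iqX}$.

A fixed lattice state is not a wave packet of the form $I_k\phi$, so one more step is needed. Let

$$A_\lambda=\prod_je^{iq_jX(\tau_j)},\qquad\sum_jq_j=0,$$

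where $X(\tau)$ is the Heisenberg position for $h/\lambda^2$. Let $A$ and $A^f$ be the same products for $D$ and $D^f$.

The operator $\mathbb EA$ commutes with translations. By (7) it also commutes with every $G_\theta$ with $\theta$ affine, since a constant added to $D$ cancels in $A$. It is therefore a constant matrix ${\rm diag}(C_+,C_-)$, and $\mathbb E[A^f|B_0]$ equals the same matrix. For $-\pi<k<\pi$ put $C(k)=C_{{\rm sgn}\,k}$, evaluated at speed $2J|\sin k|$. We claim that

$$\langle n|A_\lambda|0\rangle\to c_n:=\int\frac{dk}{2\pi}e^{ikn}C(k)\quad\text{in mean square}.\tag{9}$$

Take a real normalized $\varphi\in C_c^\infty$ and set $\varphi_k(n)=\lambda e^{ikn}\varphi(\lambda^2n)$. Every bounded translation-invariant operator $O$ satisfies

$$\int\frac{dk}{2\pi}e^{ikn}\langle\varphi_k,O\varphi_k\rangle=\langle n|O|0\rangle\;\lambda^2\sum_m\varphi(\lambda^2m)\varphi(\lambda^2(m+n)),\tag{10}$$

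and the factor multiplying $\langle n|O|0\rangle$ tends to one. For $O=\mathbb EA_\lambda$, Eq. (8) gives $\langle\varphi_k,O\varphi_k\rangle\to C(k)$ for almost every $k$. So the mean in (9) converges to $c_n$.

For the second moment, use

$$\mathbb E|\langle n|A_\lambda|0\rangle|^2=\int\frac{dp}{2\pi}e^{-ipn}\langle0|O_p|0\rangle,\qquad O_p=\mathbb E[A_\lambda^*e^{ipx}A_\lambda e^{-ipx}].$$

The operator $O_p$ is translation invariant, and

$$\langle\varphi_k,O_p\varphi_k\rangle=\mathbb E\langle A_\lambda\varphi_k,e^{ipx}A_\lambda\varphi_{k-p}\rangle.$$

By (8), the first vector on the right has carrier wave numbers $\pm k$, and the second has $k$ and $2p-k$. For almost every $(k,p)$ only the two components at $k$ overlap in the limit. Given $B_0$, their envelopes are independent, with means $C(k)\varphi$ and $C(k-p)\varphi$. The limit is thus $\overline{C(k)}C(k-p)$. By (10) the second moment tends to $|c_n|^2$, which proves (9).

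We now add the interaction. Let $f=e^{i(qX+q'Y)}$ and expand $e^{i\tau H/\lambda^2}fe^{-i\tau H/\lambda^2}$ in powers of $U$. The $n$th term has norm at most $(2|U|\tau\|u\|_\infty)^n/n!$. Approximate $u$ uniformly by the Fourier transform of an integrable function. Each term then becomes an absolutely convergent integral of operators

$$A^e_\lambda e^{iq_eX}\otimes A^h_\lambda e^{iq_hY}.$$

The last exponentials tend strongly to one. By (9) and translation invariance, the expectation of such an operator in $\psi$ converges in probability to $\int|\hat\psi|^2C^e(k_e)C^h(k_h)\,d^2k/(2\pi)^2$.

The same expansion applies to

$$\mathcal H=D_e+D_h+Uu(X-Y),$$

with independent noises and speeds $v_e,v_h$. Since $\mathbb E[A^e\otimes A^h]=C^eC^h$, the average of $e^{i\tau\mathcal H}fe^{-i\tau\mathcal H}$ is multiplication by a continuous function of $(X,Y)$. Its value at the origin is the series just obtained. Therefore $\int f\,d\mu_\lambda\to\int f\,d\mu_{U,\tau}$ in probability, with

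$$\mu_{U,\tau}=\int\frac{d^2k}{(2\pi)^2}\,|\hat\psi(k)|^2\,\mu^{\mathbf v(k)}_{U,\tau}.\tag{11}$$

Here $\mu^{\mathbf v}_{U,\tau}$ is the limit of the disorder-averaged position law of $e^{-i\tau\mathcal H}\phi$ as the support of $\phi$ shrinks to the origin. The vector $\phi$ is continuous and normalized, and has only the component selected by the signs of $\mathbf v$. The limit is a probability measure because propagation has finite speed, as (12) below shows. This proves (i).

We first discuss the noninteracting case (ii). The white-noise Dirac operator almost surely has pure point spectrum [16]. For the vectors we need, this also follows from Kotani's argument [19]:

1. By (7), the norm of the transfer matrix has the same law at every energy. Its Lyapunov exponent is positive by Furstenberg's theorem.
2. Hence, almost surely and for almost every energy, each solution grows or decays exponentially at each end. The exceptional energies do not depend on the noise in $[0,1]$.
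3. The operator $D^f$ contains the term $B_0(1)1_{[0,1]}$, whose Gaussian coefficient is independent of the remaining noise. By spectral averaging, the spectral measure of a vector supported in $[0,1]$ almost surely avoids the exceptional energies.
4. That measure is carried by energies with a polynomially bounded solution, so it is pure point.

For a fixed $\phi$ supported in $[0,1]$, it follows that $\mathbb E\sup_\tau\|1_{|X|>L}e^{-i\tau D^f}\phi\|^2\to0$ as $L\to\infty$. The averaged position law of this packet is the convolution of $|\phi|^2$ with the corresponding marginal of $\mu^{\mathbf v}_{0,\tau}$, because $\mathbb E\,e^{iqX(\tau)}=C_\pm e^{iqX}$. So $\mu^{\mathbf v}_{0,\tau}$ is tight uniformly in $\tau$. Dominated convergence in (11) gives (ii).

We turn to the central statement (iii). By (11) it suffices to treat almost every $\mathbf v$. We assume that $v_e,v_h>0$ and that

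$$c=v_h/v_e\ \text{ lies outside the countable field }\ \mathbb K=\mathbb Q(a,d).$$

Replace each $\dot B$ by a mollification $\beta$. Its covariance $\mathbb E\beta(X)\overline{\beta(X')}=\rho_\epsilon(X-X')$ is an even probability density that concentrates at zero, and $\mathbb E\beta\beta=0$. By the Wong–Zakai theorem [20], the transfer matrices converge locally uniformly in probability to (6) as $\epsilon\to0$. Hence $e^{-i\tau\mathcal H}$ converges strongly in probability.

For smooth noise, the Dyson series in $\beta$ converges in each sample and is a sum over histories. A *history* $\gamma$ consists of two zigzag lines $X(s),Y(s)$, $0\le s\le\tau$, with slopes $\pm v_e$ and $\pm v_h$. It is determined by its final point $Z$, its final directions and the positions $z_j$ of its turns. Changing variables from turning times to turning positions gives

$$(e^{-i\tau\mathcal H}\phi)(Z)=\sum\int e^{-iUS(\gamma)}\phi(\gamma(0))\prod_j\frac{-i\beta^\#(z_j)\,dz_j}{v_j},\qquad S(\gamma)=\int_0^\tau u(X(s)-Y(s))\,ds.\tag{12}$$

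The sum runs over the numbers of turns of the two lines. The factor $\beta^\#$ is $\beta$ for a turn to the right and $\bar\beta$ for a turn to the left. Both $\beta$ and $v_j$ belong to the particle that turns.

We must control this series uniformly in $U$. Divide $[0,\tau]$ into slices with endpoints $\tau_m=m\delta$, where $4v_{\max}\delta/v_{\min}^2\le\frac12$, and fix $N$. Let $P$ be the part of (12) with at most $N$ turns. Let $Q_{m,n}$ be the sum over histories on $[0,\tau_m]$ with $n$ turns, at most $N$ of them before $\tau_{m-1}$. Sorting the remaining histories by the slice containing turn number $N+1$ gives

$$e^{-i\tau\mathcal H}\phi=P\phi+\sum_{m=1}^{\tau/\delta}e^{-i(\tau-\tau_m)\mathcal H}\sum_{n>N}Q_{m,n}\phi.\tag{13}$$

We claim that, with $C_N$ independent of $\epsilon$, $U$ and the normalized $\phi$,

$$\mathbb E\|Q_{m,n}\phi\|^2\le C_N(n+1)^{4N+2}\,2^{-n}.\tag{14}$$

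The left side is an integral over two histories $\gamma,\gamma'$ with a common endpoint. There are at most $(n+1)^2$ ways to divide their turns between the particles. Wick's theorem then gives at most $n!$ pairings of a $\beta$ with a $\bar\beta$.

In each pairing, discard the phases and use $2|\phi(\gamma(0))\phi(\gamma'(0))|\le|\phi(\gamma(0))|^2+|\phi(\gamma'(0))|^2$. With turning positions measured from $Z$, the integral over $Z$ gives one.

List the turns of the four lines, line by line and backward in time. For the first member of each pair, use as variable the length of the flight that starts at it. For the second member, use its offset from its partner. This change of variables is triangular with unit Jacobian, and each offset integrates against $\rho_\epsilon$ to at most one.

Apart from the $N$ earliest turns of each line, all turns lie in the last slice. So for some $j\le4N$, there are $j$ flight variables bounded by $v_{\max}\tau$, and the other $n-j$ have sum at most $4v_{\max}\delta$. The pairing contributes at most

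$$v_{\min}^{-2n}\,(v_{\max}\tau)^j\,\frac{(4v_{\max}\delta)^{n-j}}{(n-j)!}.$$

Since $n!/(n-j)!\le n^{4N}$, this proves (14).

We next evaluate a fixed pairing in $\mathbb E\langle P\phi,fP\phi\rangle$ or $\mathbb E\|Q_{m,n}\phi\|^2$. We let $\epsilon\to0$, then shrink $\phi$ to the origin, and finally let $|U|\to\infty$.

As $\epsilon\to0$, paired turns coincide in position. If two consecutive turns of one line are paired, we call them a *spike*. The direction of the flight between them fixes the sign of their offset, which gives a factor $\frac12$. All other constraints on the histories are nondegenerate affine inequalities in $Z$ and the pair positions. Dominated convergence therefore yields an integral over these variables.

A spike does not change its line, and we erase it from the history while keeping its weight. Off a null set, all remaining flights have positive duration.

The two histories now start at the same point. Indeed, a line with direction $\sigma(s)=\pm1$ obeys

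$$\sigma(\tau)X(\tau)-\sigma(0)X(0)=v\tau+2\sum_j\sigma_jz_j,$$

where $\sigma_j$ is the direction after turn $j$. Paired turns have opposite $\sigma_j$ if they belong to the same history and equal $\sigma_j$ otherwise. So the sum is the same for $\gamma$ and $\gamma'$.

We may thus use the common initial point in place of $Z$. The pairing becomes the average, with weight $|\phi|^2$, of a continuous function of that point. Shrinking $\phi$ leaves a constant times

$$\int f(\gamma(\tau))\,e^{-iU\Delta(w)}\,dw,\qquad\Delta=S(\gamma)-S(\gamma'),\tag{15}$$

with $f=1$ and final time $\tau_m$ for $Q_{m,n}$. Both histories start at the origin, and the pair positions $w=(w^e,w^h)$ range over a bounded polytope.

The key fact is that **(15) tends to zero unless $\gamma=\gamma'$ and each turn is paired with its copy.** To prove it, write $R=X-Y$. Cut the polytope into finitely many open cells on which two things are fixed: the time order of the turns in each history, and the sign of $R+d$ at each turn.

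An electron turn at $w^e_i$ occurs at time $L(w^e)/v_e$. Here the path length $L$ is a linear form with integer coefficients, positive on the cell. Between its own turns the hole is at $\pm v_hs+L'(w^h)$, with $L'$ another integer form. The value $R_j$ of $R$ at a turn is therefore

$$\begin{aligned}R_j&=w_i^e\pm c\,L(w^e)-L'(w^h)&&\text{at an electron turn},\\ R_j&=L'(w^e)\pm c^{-1}L(w^h)-w_i^h&&\text{at a hole turn}.\end{aligned}\tag{16}$$

Since $c$ is irrational, no $R_j$ is constant.

The slope $\dot R\in\{\pm v_e\pm v_h\}$ never vanishes, and it changes at every turn. Let $\tilde u$ be a primitive of $u$. Integrating flight by flight gives

$$S(\gamma)=\sum_j\Big(\frac1{\dot R_{j}^{\rm before}}-\frac1{\dot R_{j}^{\rm after}}\Big)\tilde u(R_j)+\text{endpoint terms}.$$

The endpoint terms are the same for $\gamma$ and $\gamma'$. In case (B) no history reaches the truncation, so (2) applies in both cases. On each cell,

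$$\Delta={\rm const}+\sum_j\kappa_j\log\zeta_j(w),\qquad\zeta_j=a\pm(R_j+d),\qquad\kappa_j\ne0,$$

where the sum runs over the turns of both histories.

If this analytic function is not constant, its gradient is nonzero almost everywhere. The image of Lebesgue measure under $\Delta$ then has a density, and the Riemann–Lebesgue lemma makes the contribution of the cell vanish.

If it is constant, the rational function $\sum_j\kappa_j\nabla\zeta_j/\zeta_j$ vanishes identically. Its poles must cancel, so each $\zeta_j$ is proportional to some other $\zeta_{j'}$. Their constant terms $a\pm d$ are nonzero. Hence $R_j=rR_{j'}$ with $r\in\mathbb K$.

Let $j$ be an electron turn, and compare the coefficients of $w^e$ in (16). The turn $j'$ cannot be a hole turn, since $L\ne0$ would then force $c\in\mathbb K$. So $j'$ is an electron turn, at a position $w^e_{i'}$ and with a path length $\hat L$. Separating the parts with and without $c$ gives

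$$w^e_i=rw^e_{i'},\qquad L=\pm r\hat L.$$

Thus $i=i'$ and $r=1$, and $L=\hat L$ because both are positive. The two turns are paired and simultaneous, so they belong to different histories. The same argument, with $1/c$, applies to hole turns. This proves the assertion.

The surviving terms have $\Delta=0$ and are easily summed. For a particle of speed $v$, a turn shared by both histories has weight $dw/v^2=ds/v$. A spike on either history has weight $-dw/(2v^2)=-ds/(2v)$. Put $\Gamma=1/v_e+1/v_h$. The surviving terms with $n$ pairs have total absolute weight at most $(2\Gamma\tau)^n/n!$.

Equation (14) allows us to take the three limits under the sum over $n$ in (13). By unitarity, the limiting mean-square norm of the remainder is at most

$$\Big\{\frac\tau\delta\sum_{n>N}\big[(2\Gamma\tau)^n/n!\big]^{1/2}\Big\}^2.$$

This vanishes as $N\to\infty$, since $\delta$ does not depend on $N$.

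In the same limit, $\mathbb E\langle P\phi,fP\phi\rangle$ becomes the sum of all surviving terms. The spikes on each history sum to $e^{-\Gamma\tau/2}$. Each history therefore has weight $e^{-\Gamma\tau}\prod_jds_j/v_j$. This is the law of two independent telegraph processes, which proves (iii).

The sign of the interaction drops out even at finite $U$. Complex conjugation sends $\mathcal H$ to minus the same operator with $(B_e,B_h,U)$ replaced by $(-\bar B_e,-\bar B_h,-U)$. The noises keep their law, so for real $\phi$ the averaged density is even in $U$. The sign dependence observed in Ref. [10] is thus a correction that disappears in this limit, at every excitation energy and mass ratio.

A static partner behaves differently from a moving one. For $J_h=0$, the proof of (i) applies with $C^h=1$, and the electron is governed by $D+Uu(X)$. By (7) this potential is a gauge transformation in law. It leaves $\mathbb E\,e^{iqX(\tau)}=C_\pm e^{iqX}$ unchanged, which completes (iv). The reason is visible in (16): for $c=0$, the Coulomb phase records where the electron turned but not when.

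It remains to deduce the Corollary. By (i), $\ell/\Lambda_\ell$ converges in probability to

$$\iint(1-|X-X'|/8J_e^2)_+\,d\mu_{U,\tau}\,d\mu_{U,\tau}.$$

For $U=0$, tightness bounds this below by a positive constant independent of $\tau$. For the telegraph process, $X/\sqrt\tau$ converges to a centered Gaussian of variance $v_e^3$. The same integral for $\nu_\tau$ therefore tends to zero as $\tau\to\infty$. Choosing $\tau$ large and applying (iii) proves (a).

For (b), rescale lengths by $\eta^2$ and times by $\eta$. In law, this transforms the parameters of $\mathcal H$ as

$$(\mathbf v,\,U,\,a)\mapsto(\mathbf v/\eta,\,U/\eta,\,a/\eta^2).$$

Here $a/\eta^2=8J_e^2$ is fixed and $|U|/\eta\to\infty$. As $\eta\to0$, the law of $k/\eta$ converges in total variation to a density proportional to $\exp[-2(J_ek_e^2+J_hk_h^2-1)^2]$. The law of $\mathbf v/\eta$ then converges in total variation too. Since (ii) and (iii) were proved for almost every fixed $\mathbf v$, the argument for (a) applies.

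For (c), the return probability is

$$\Pi(t)=|\mathcal B|^{-1}{\rm tr}\,(1_{\mathcal B}e^{iHt}1_{\mathcal B}e^{-iHt}).$$

It is the Fourier transform of a positive even measure, whose atom at zero is $\bar\Pi$. This gives the first inequality in (4). It also bounds $\bar\Pi$ by every Fejér average of $\Pi$.

A pair that returns to $\mathcal B$ has $|X|\le8KJ_e^2$. Apply (i) and (iii) to $\psi=|0,0\rangle$, and use Fatou's lemma in the time and the starting point. The result is

$$\limsup_{|U|\to\infty}\ \limsup_{\lambda\to0}\ \mathbb E\,\bar\Pi\le\frac2\tau\int_0^\tau\Big(1-\frac s\tau\Big)\,\nu_s\big(|X|\le8KJ_e^2\big)\,ds.$$

The right side tends to zero as $\tau\to\infty$. In case (B) we choose $\tau$ first and then place $\mathcal B$. This proves (c).

These results exclude any bound on the size of the pair eigenfunctions by a multiple of $l_1$ that is uniform in the coupling. They do not decide the conjectured power law [2,3], because the disorder tends to zero first and we obtain no rate. The lower bound on the participation number is at resolution $\ell$, not at that of a single site. Contact interactions, and local excitation with $\alpha$ fixed, involve hard collisions and are not covered.

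In conclusion, we have proved that the Coulomb interaction can enhance the propagation of an electron-hole pair in a disordered chain by an arbitrarily large factor. In the regimes considered, the interaction energy is of order $\lambda^2$, too small to change the velocities or the scattering rates. It acts only through the phase, which distinguishes different scattering histories provided that both particles move. This establishes the mechanism proposed in Ref. [10] and identifies its limit as classical diffusion, with constant $v^3/(2\lambda^2)$ in lattice units. Near the absorption edge, any nonzero coupling suffices.
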